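\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Vectorial $p$-ary bent functions and relative difference sets\\
in abelian groups of non-prime-power order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $V_s$ be an $s$-dimensional vector space over
$\F_p$. A bent function from a finite abelian group $G$ to $V_s$ is equivalent
to a semi-regular relative difference set in $G\times V_s$ with forbidden
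subgroup $V_s$. It has been an open problem for which $p$ such relative
difference sets exist in abelian groups that are not $p$-groups. To our
knowledge, all earlier examples have $s=1$, $|G|$ even, and $p$ equal to $3$ or
to a larger Mersenne prime. In \cite{WF}, Wang and Fu obtained partial
difference sets from vectorial dual-bent functions whose components all have
the same dual partition. In this paper, we build a function from small pieces
with a similar property, and we solve the problem for all $p$ and $s$. We prove that for
every positive integer $M$ prime to $p$ there is an $e\geq 1$ such that an
abelian $(p^tM^e,p^s,p^tM^e,p^{t-s}M^e)$ relative difference set exists for all
sufficiently large $t$. In particular, examples exist in abelian groups of odd
order with arbitrarily many prime divisors. We also prove necessary conditions.
For an infinite class of groups, they show that the construction reaches the
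largest possible value of $s$.
\end{abstract}

\section{Introduction}
\label{sec:1}

We fix an odd prime $p$ and a positive integer $s$, and we put $h=p^s$ and
$V_s=\F_p^s$. We write $\zeta_k=e^{2\pi\sqrt{-1}/k}$, $\Z_k$ for the cyclic
group of order $k$, $Tr_1^n$ for the trace from $\F_{p^n}$ to $\F_p$, and
$x\cdot y$ for the usual dot product. The projective space whose points are the
one-dimensional subspaces of $\F_q^d$ is denoted by $PG(d-1,q)$.

Let $G$ be a finite abelian group and let $F:G\rightarrow V_s$. The components
of $F$ are the functions $\theta\circ F$, where $\theta$ runs over the
non-principal characters of $V_s$. Their Walsh transforms are
\begin{equation}\label{eq:walsh}
W_F(\theta,\chi)=\sum_{x\in G}\theta(F(x))\overline{\chi(x)},
\end{equation}
where $\chi$ runs over the characters of $G$. We call $F$ \emph{vectorial
bent}, or simply \emph{bent}, if $|W_F(\theta,\chi)|=|G|^{1/2}$ for all
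$\theta\neq 1$ and all $\chi$. Such functions are also called perfect nonlinear
\cite{CD,Nyberg}.

Let $E$ be a group of order $mn$ with a subgroup $N$ of order $n$. An
$m$-subset $R$ of $E$ is a \emph{semi-regular} $(m,n,m,m/n)$ \emph{relative
difference set} with forbidden subgroup $N$ if the quotients of distinct
elements of $R$ cover each element of $E\setminus N$ exactly $m/n$ times and
cover no element of $N$. It is called abelian if $E$ is abelian. The graph of a
bent function $G\rightarrow V_s$ is such a set, with $m=|G|$ and $n=h$.

Semi-regular relative difference sets are plentiful in $p$-groups. For $n=2$,
Hadamard difference sets also give many examples in which $m$ is not a prime
power \cite{Chen,Xia}. For $n>2$, the first examples in groups of
non-prime-power order were found by Davis, Jedwab and Mowbray \cite{DJM}, and
more were found by Leung, Ling and Ma \cite{LLM}. In these papers, $n$ is $3$
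or a power of $2$. Feng and Xiang \cite{FX} took up the search for other
parameters. They found non-abelian examples, and they excluded the two simplest
abelian candidates with $n=p\geq 5$. Leung, Schmidt and Zhang \cite{LSZ} proved
further nonexistence results. The following question has remained open.

\medskip\noindent
\textbf{Problem.} \emph{For which odd primes $p$, and which $s$, is there an
abelian $(m,p^s,m,m/p^s)$ relative difference set such that $m$ is not a power
of $p$? Which other primes can divide $m$?}
\medskip

To our knowledge, no example was known for $p=5$, for any $s\geq 2$, or with
$m$ odd. The examples that we know of all rest on an equation $p=2^k-1$ (see
Section~\ref{sec:2}). In this paper, we show that examples exist for every $p$
and $s$, and that any finite set of primes can divide $m$.

A related work is that of Wang and Fu \cite{WF} on the vectorial
dual-bent functions introduced in \cite{CMP}. They compute the character sums
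of preimage sets from the Walsh transforms of the components. When the
permutation relating the components to their duals is the identity, one
partition of the dual space describes all components at once, and the preimage
sets can be combined freely \cite[Theorem 2]{WF}. The model is a vectorial
partial spread function \cite{CMP,Dillon}. Such a function cannot be defined on
a space of order prime to $p$, since the spread has the wrong number of members
modulo $p$. A similar property does hold for small pieces, each made of
$h$ subspaces in a pencil. We show that the space can be tiled by such pieces
together with one subspace. The dual pieces of a single tiling never form a
tiling. However, we construct a list of $p^n$ tilings whose dual pieces can be
regrouped into $p^n$ tilings. A Maiorana--McFarland function on
$\F_{p^n}\times\F_{p^n}$ then switches between them.

Switching between functions by means of a
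Maiorana--McFarland variable is also used in \cite[Theorem 1]{WF}. The
following ideas are borrowed. Pieces whose
character values have disjoint supports are in the spirit of the building sets
of Davis and Jedwab \cite{DJ}. To obtain the list, we first find a solution
with signed multiplicities and then add a large invariant solution. This is the
device used for designs by Graver and Jurkat \cite{GJ} and by Wilson
\cite{Wilson}. Our necessary conditions combine Turyn's self-conjugacy argument
\cite{Turyn} with a count of preimages like the one in \cite{Nyberg}.

Section~\ref{sec:2} collects known results. Section~\ref{sec:3} constructs the
lists of tilings. Section~\ref{sec:4} derives the bent functions and relative
difference sets, and proves the necessary conditions. Section~\ref{sec:5} sums
up and states what is left open.

\section{Preliminaries}
\label{sec:2}

We begin with the earlier results on semi-regular relative difference sets in
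groups of non-prime-power order. They serve for comparison and are not used in
our proofs.

\begin{proposition}[\cite{DJM,FX,LLM,LSZ}]\label{prop:known}
\mbox{}

\emph{(i)} If $r=2$ or $r$ is a Mersenne prime, then there is an abelian
$(r^{2t}(r+1),r+1,r^{2t}(r+1),r^{2t})$ relative difference set for every
$t\geq 1$.

\emph{(ii)} If $q>9$ is a prime power with $q\equiv 1\pmod 4$, then there is a
non-abelian $(4q,q,4q,4)$ relative difference set.

\emph{(iii)} There is no $(2p,p,2p,2)$ relative difference set. An abelian
$(4p,p,4p,4)$ relative difference set exists only for $p=3$.

\emph{(iv)} For fixed $n\geq 2$, there are only finitely many primes $r$ for
which an abelian $(rn,n,rn,r)$ relative difference set exists.
\end{proposition}

The examples in \cite{DJM} can also be extended to even orders with more than
two prime factors. We know of one more family with an odd forbidden subgroup.
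Let $p=2^k-1$ be prime and let $l:\Z_2^k\setminus\{0\}\rightarrow\F_p$ be a
bijection. Put $F(0,u)=u^2$, and put $F(x,u)=ul(x)-l(x)^2/4$ for $x\neq 0$.
Every Walsh value of $F$ is a root of unity times $p\pm\sqrt{-p}$, so
$F:\Z_2^k\times\F_p\rightarrow\F_p$ is bent. We recall this idea from recent
work on generalized bent functions in odd dimension, and we claim no credit for
it.

The next lemma translates between the two languages.

\begin{lemma}[\cite{CD,Pott}]\label{lem:rds}
Let $G$ be an abelian group of order $m$. A function $F:G\rightarrow V_s$ is
bent if and only if $\{(x,F(x)):x\in G\}$ is an $(m,h,m,m/h)$ relative
difference set in $G\times V_s$ with forbidden subgroup $\{0\}\times V_s$.
\end{lemma}

We also need two standard constructions.

\begin{lemma}\label{lem:sum}
\emph{(i)} If $F_1:G_1\rightarrow V_s$ and $F_2:G_2\rightarrow V_s$ are bent,
then $F_1(x_1)+F_2(x_2)$ is bent on $G_1\times G_2$.

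\emph{(ii)} If $n\geq s$ and $\ell:\F_{p^n}\rightarrow V_s$ is a surjective
$\F_p$-linear map, then $\ell(x^2)$ is bent on $\F_{p^n}$.
\end{lemma}

\begin{proof}
In (i), the Walsh transforms multiply. In (ii), every component has the form
$\zeta_p^{Tr_1^n(cx^2)}$ with $c\neq 0$, so its Walsh values are roots of unity
times a quadratic Gauss sum.
\end{proof}

\section{A construction of self-dual lists of tilings}
\label{sec:3}

In this section, $q>h$ is a prime power, $d\geq 2$, and
$V=\F_q^d\times\F_q^d$. We equip $V$ with the non-degenerate alternating form
\[
\langle (x,y),(x',y')\rangle=x\cdot y'-y\cdot x',
\]
and $U^\perp$ is the orthogonal complement of a subspace $U$. Let $\psi$ be a
non-principal additive character of $\F_q$. The characters of $V$ are
$\chi_a(v)=\psi(\langle v,a\rangle)$, $a\in V$. Write $1_U$ for the indicator
function of $U$. If $\dim U=d$, then
\begin{equation}\label{eq:subspace}
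\sum_{v\in U}\overline{\chi_a(v)}=q^d\,1_{U^\perp}(a).
\end{equation}

\begin{definition}\label{def:block}
A \emph{block} is a set $T$ of $d$-dimensional subspaces of $V$ of one of the
following two kinds.

(i) $T=\{U\}$. In this case we put $\supp T=U$.

(ii) $|T|=h$, and there are subspaces $K,L$ of dimensions $d-1,d+1$ such that
$K\subset U\subset L$ for all $U\in T$. In this case we put
$\supp T=\bigcup_{U\in T}(U\setminus K)$.

The \emph{dual} of $T$ is $T^\perp=\{U^\perp:U\in T\}$. A \emph{tiling} is a
set of blocks whose supports partition $V$. A finite list of tilings, with
repetitions allowed, is \emph{self-dual} if every block $T$ occurs in as many
members of the list as $T^\perp$ does.
\end{definition}

In case (ii), any two members of $T$ meet in $K$ and span $L$. The dual
$T^\perp$ is then a block of the same kind, with $K,L$ replaced by
$L^\perp,K^\perp$. In both cases $T^{\perp\perp}=T$. We identify a tiling with
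the sum of its blocks in the free abelian group generated by all blocks, and we
extend $\perp$ linearly to this group. Thus a list of tilings is self-dual
exactly when its sum is fixed by $\perp$.

For every block $T$ we fix a labelling $\kappa_T:T\rightarrow V_s$. It is zero
in case (i) and an arbitrary bijection in case (ii). A vector $v\in\supp T$
lies in a unique $U\in T$, and we put $\kappa_T(v)=\kappa_T(U)$. The next lemma
resembles the property used in \cite[Theorem 2]{WF}: the support of
the Walsh transform does not depend on the component.

\begin{lemma}\label{lem:block}
Let $T$ be a block, let $\theta\neq 1$ be a character of $V_s$, and let
$a\in V$. Put
\[
W_T(\theta,a)=\sum_{v\in\supp T}\theta(\kappa_T(v))\overline{\chi_a(v)}.
\]
Then $|W_T(\theta,a)|=q^d$ if $a\in\supp T^\perp$, and $W_T(\theta,a)=0$
otherwise.
\end{lemma}

\begin{proof}
In case (i), this is \eqref{eq:subspace}. In case (ii), we have
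$\sum_{U\in T}\theta(\kappa_T(U))=0$. Hence the function
$\sum_{U\in T}\theta(\kappa_T(U))1_U$ vanishes on $K$. It equals
$\theta\circ\kappa_T$ on $\supp T$, and it vanishes outside the members of $T$.
By \eqref{eq:subspace},
\[
W_T(\theta,a)=q^d\sum_{U\in T}\theta(\kappa_T(U))\,1_{U^\perp}(a).
\]
If $a\in L^\perp$, then all terms are present and the sum is zero. If
$a\in\supp T^\perp$, then exactly one term is present. For all other $a$, no
term is present.
\end{proof}

The group $GL(V)$ permutes the blocks and the tilings. Its orbit sums are
self-dual.

\begin{lemma}\label{lem:orbit}
For every block $T$, the sum $\sum_{g\in GL(V)}gT$ is fixed by $\perp$.
\end{lemma}

\begin{proof}
For $g\in GL(V)$, define $g^*$ by $\langle gv,g^*w\rangle=\langle v,w\rangle$.
Then $g\mapsto g^*$ permutes $GL(V)$ and $(gU)^\perp=g^*U^\perp$. Hence
$(\sum_g gT)^\perp=\sum_g g(T^\perp)$. So it suffices to find $g_0\in GL(V)$
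with $g_0T=T^\perp$. This is clear in case (i).

In case (ii), choose a basis $v_1,\dots,v_{2d}$ of $V$ such that
$v_1,\dots,v_{d-1}$ span $K$ and $v_1,\dots,v_{d+1}$ span $L$. Let
$w_1,\dots,w_{2d}$ be the basis with $\langle v_i,w_j\rangle=\delta_{ij}$. A
member of $T$ has the form
$U=\spn(v_1,\dots,v_{d-1},\lambda v_d+\mu v_{d+1})$, and then
\[
U^\perp=\spn(w_{d+2},\dots,w_{2d},\ \mu w_d-\lambda w_{d+1}).
\]
Define $g_0$ by $g_0v_d=-w_{d+1}$, $g_0v_{d+1}=w_d$, and $g_0v_i=w_{d+1+i}$,
$g_0v_{d+1+i}=w_i$ for $1\leq i\leq d-1$. Then $g_0U=U^\perp$ for every
$U\in T$.
\end{proof}

We call the pair $(q,d)$ \emph{admissible} if the points of $PG(d-1,q)$ can be
partitioned into collinear sets of size $h$. Recall that we always assume
$q>h$.

\begin{lemma}\label{lem:partition}
The pair $(q,d)$ is admissible in each of the following cases.

\emph{(i)} $q\equiv-1\pmod h$ and $d=2$.

\emph{(ii)} $q\equiv 1\pmod h$, $q>h^2$ and $d=h$.
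\end{lemma}

\begin{proof}
In (i), $PG(1,q)$ is a line with $q+1\equiv 0\pmod h$ points.

For (ii), we prove the following claim for all $\delta\geq 2$. The space
$PG(\delta-1,q)$ can be partitioned into collinear $h$-sets and one further
collinear set $X$, possibly empty, with $|X|<h$ and $|X|\equiv\delta\pmod h$.
The case $\delta=h$ is (ii). The claim holds for $\delta=2$, since
$q+1\equiv 2\pmod h$.

Let $\delta\geq 3$. By induction, partition a hyperplane as in the claim, and
let $X$ be the remaining set. Then $k=|X|$ satisfies $k<h$ and
$k\equiv\delta-1\pmod h$. Take a line of the hyperplane that contains $X$. On
the complement of the hyperplane, choose affine coordinates
$(x_1,\dots,x_{\delta-1})$ in which this line is the line at infinity of the
plane
\[
\Pi:\ x_3=\dots=x_{\delta-1}=0,
\]
and in which the point at infinity of the $x_2$-axis is not in $X$. The points
of $X$ then correspond to slopes $\mu_1,\dots,\mu_k\in\F_q$ of lines in $\Pi$.

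An affine point outside $\Pi$ has a last nonzero coordinate $x_i$, with
$i\geq 3$. Letting $x_i$ run over $\F_q^*$, with the other coordinates fixed,
we partition these points into collinear sets of size $q-1$. Each of these sets
splits into $h$-sets.

It remains to treat $\Pi\cup X$. Since $k(h-1)<q$, we can partition $\F_q$ into
sets $J_0,J_1,\dots,J_k$ with $|J_i|=h-1$ for $i\geq 1$. Put $\mu_0=0$ and
\[
Z_i=\{(x,\mu_ix):x\in J_i\}\subset\Pi,\qquad 0\leq i\leq k.
\]
For $i\geq 1$, the set $Z_i$ and the $i$-th point of $X$ form a collinear
$h$-set. Each line $x_1=\mathrm{const}$ of $\Pi$ contains exactly one point of
$Z_0\cup\dots\cup Z_k$, and its other $q-1$ points split into $h$-sets.
Finally, $Z_0$ is collinear and
\[
|Z_0|=q-k(h-1)\equiv 1+k\equiv\delta\pmod h.
\]
Splitting as many $h$-sets as possible off $Z_0$ proves the claim.
\end{proof}

We now come to the main construction.

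\begin{theorem}\label{thm:tilings}
Let $(q,d)$ be admissible. If $p^n\geq q^{8d^2+3}$, then $V$ has a self-dual
list of exactly $p^n$ tilings.
\end{theorem}

\begin{proof}
Fix a partition of $PG(d-1,q)$ into collinear $h$-sets, indexed by $u$. The
line carrying the $u$-th set has $q+1>h$ points, so it contains a point
$\spn(b_u')$ outside the set. Extend $b_u'$ to a basis $b_u,b_u'$ of this line.
The points of the $u$-th set are then spanned by vectors
\[
b_{u,i}=b_u+\gamma_{u,i}b_u',\qquad 1\leq i\leq h,
\]
with distinct $\gamma_{u,i}\in\F_q$. Every nonzero $y\in\F_q^d$ can be written
uniquely as $y=\lambda b_{u,i}$ with $\lambda\in\F_q^*$.

\smallskip
\emph{Step 1: the subspaces.} Put $U_0=\F_q^d\times\{0\}$. For
$1\leq i,j\leq h$ and $\tau\in\F_q$, put
\begin{align*}
U(u,j,i,\tau)&=\{(x,\lambda b_{u,i}):x\in\F_q^d,\ \lambda\in\F_q,\
b_{u,j}\cdot x=\tau\lambda\},\\
K(u,j)&=\{(x,0):b_{u,j}\cdot x=0\}.
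\end{align*}
The subspace $U(u,j,i,\tau)$ has dimension $d$. It meets $U_0$ in $K(u,j)$,
which has dimension $d-1$. We have
\begin{equation}\label{eq:perp}
U_0^\perp=U_0,\qquad U(u,j,i,\tau)^\perp=U(u,i,j,\tau).
\end{equation}
Indeed, if $b_{u,j}\cdot x=\tau\lambda$ and $b_{u,i}\cdot x'=\tau\mu$, then
\[
\langle(x,\lambda b_{u,i}),(x',\mu b_{u,j})\rangle
=\mu\tau\lambda-\lambda\tau\mu=0,
\]
and both subspaces have dimension $d$.

Now fix $j$. A vector $(x,y)$ with $y\neq 0$ determines $u,i,\lambda$ by
$y=\lambda b_{u,i}$, and it then determines
$\tau=\lambda^{-1}\,b_{u,j}\cdot x$. Hence, for each $j$,
\begin{equation}\label{eq:partition}
V\setminus U_0=\bigsqcup_{u,i,\tau}\big(U(u,j,i,\tau)\setminus K(u,j)\big).
\end{equation}

\smallskip
\emph{Step 2: the tilings.} We group these subspaces in two ways. For
$\tau\in\F_q$, and for an $h$-subset $I$ of $\F_q$, put
\[
A(u,j,\tau)=\{U(u,j,i,\tau):1\leq i\leq h\},\qquad
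B(u,j,i,I)=\{U(u,j,i,\tau):\tau\in I\}.
\]
By \eqref{eq:partition}, each of these sets has $h$ distinct members, and all
of them contain $K(u,j)$. The members of $A(u,j,\tau)$ lie in
\[
\{(x,\lambda b_u+\mu b_u'):b_{u,j}\cdot x=\tau\lambda\},
\]
and the members of $B(u,j,i,I)$ lie in $\F_q^d\times\spn(b_{u,i})$. Both spaces
have dimension $d+1$, so both sets are blocks. Let $T_0=\{U_0\}$. By
\eqref{eq:partition}, the following are tilings:
\begin{align*}
\rho_j&=T_0+\sum_u\sum_{\tau\in\F_q}A(u,j,\tau),\\
\rho_{j,I}&=T_0+\sum_u\sum_{\tau\notin I}A(u,j,\tau)
+\sum_u\sum_{i=1}^hB(u,j,i,I).
\end{align*}

\smallskip
\emph{Step 3: a self-dual combination with signs.} Arrange the elements of
$\F_q$ in a cycle. Let $\mathcal I$ be the family of the $q$ sets formed by $h$
consecutive elements. Each $\tau$ lies in exactly $h$ members of $\mathcal I$,
so it lies outside exactly $q-h$ of them. Therefore all blocks $A(u,j,\tau)$
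cancel in the sum
\begin{equation}\label{eq:omega}
\Omega:=\sum_{j=1}^h\Big(\sum_{I\in\mathcal I}\rho_{j,I}-(q-h)\rho_j\Big)
=h^2\,T_0+\sum_u\sum_{i,j=1}^h\sum_{I\in\mathcal I}B(u,j,i,I).
\end{equation}
By \eqref{eq:perp}, we have $T_0^\perp=T_0$ and
$B(u,j,i,I)^\perp=B(u,i,j,I)$. Hence $\Omega^\perp=\Omega$. The coefficients of
the tilings in the definition of $\Omega$ add up to $h(q-(q-h))=h^2$.

\smallskip
\emph{Step 4: removing the signs.} Let $\Gamma=|GL(V)|$ and
\[
\Theta=\sum_{j=1}^h\sum_{g\in GL(V)}g\rho_j.
\]
This is a sum of $h\Gamma$ tilings, and $\Theta^\perp=\Theta$ by
Lemma~\ref{lem:orbit}. Let $c_1,c_2$ be integers with $c_1\geq 0$ and
$c_2\geq c_1(q-h)$. In $c_1\Omega+c_2\Theta$, the terms of $c_2\Theta$ with
$g=1$ absorb the negative terms of $c_1\Omega$. So $c_1\Omega+c_2\Theta$ is the
sum of a self-dual list of
\[
c_1h^2+c_2h\Gamma
\]
tilings.

Since $h<q$ and $\Gamma<q^{4d^2}$, the hypothesis gives
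$p^n\geq h^2\Gamma^2q$. In particular, $p^n/h^2$ is an integer. Let $c_1$ be its
least nonnegative residue modulo $\Gamma$, and let
$c_2=h(p^n/h^2-c_1)/\Gamma$. Then $c_2$ is an integer,
$c_1h^2+c_2h\Gamma=p^n$, and
\[
c_2\geq h(\Gamma q-1)\geq\Gamma q\geq c_1(q-h).
\]
This proves the theorem.
\end{proof}

The smallest case of the construction is as follows.

\begin{example}\label{ex:tiling}
Let $h=3$, $q=5$ and $d=2$. The six points of $PG(1,5)$ form two triples. Each
$\rho_j$ consists of $T_0$ and ten blocks of the second kind, with supports of
sizes $25$ and $3\cdot 20=60$. These cover the $25+10\cdot 60=625$ vectors of
$\F_5^4$. Equation \eqref{eq:omega} says that the sum of the fifteen tilings
$\rho_{j,I}$, minus $2(\rho_1+\rho_2+\rho_3)$, is fixed by $\perp$.
\end{example}

\section{New results on vectorial bent functions and relative difference sets}
\label{sec:4}

We first turn a self-dual list of tilings into a bent function. We then derive
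the existence theorem and compare it with necessary conditions.

\begin{theorem}\label{thm:bent}
Let $n\geq s$, and let $(\rho^{y})_{y\in\F_{p^n}}$ be a self-dual list of
tilings of $V=\F_q^d\times\F_q^d$. For each block $T$, choose a bijection
\[
\beta_T:\{y:T\in\rho^y\}\rightarrow\{y:T^\perp\in\rho^y\}.
\]
Let $\ell:\F_{p^n}\rightarrow V_s$ be a surjective $\F_p$-linear map. Define
$F:V\times\F_{p^n}\times\F_{p^n}\rightarrow V_s$ by
\begin{equation}\label{eq:F}
F(v,y,z)=\kappa_T(v)+\ell(\beta_T(y)z),
\end{equation}
where $T$ is the unique block of $\rho^y$ with $v\in\supp T$. Then $F$ is
vectorial bent.
\end{theorem}

\begin{proof}
The bijections $\beta_T$ exist because the list is self-dual. Let
$\theta\neq 1$ be a character of $V_s$. Since $\ell$ is surjective, there is a
$c\in\F_{p^n}^*$ with $\theta(\ell(z))=\zeta_p^{Tr_1^n(cz)}$ for all $z$. Every
character of the domain of $F$ has the form
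\[
\chi(v,y,z)=\chi_a(v)\,\zeta_p^{Tr_1^n(a_1y+a_2z)},\qquad
a\in V,\ a_1,a_2\in\F_{p^n}.
\]
Put $y_0=c^{-1}a_2$. With the notation of Lemma~\ref{lem:block}, we have
\begin{align}
W_F(\theta,\chi)
&=\sum_{y\in\F_{p^n}}\sum_{T\in\rho^y}W_T(\theta,a)\,\zeta_p^{-Tr_1^n(a_1y)}
\sum_{z\in\F_{p^n}}\zeta_p^{Tr_1^n((c\beta_T(y)-a_2)z)}\notag\\
&=p^n\sum_{\substack{(y,T):\ T\in\rho^y\\ \beta_T(y)=y_0}}
W_T(\theta,a)\,\zeta_p^{-Tr_1^n(a_1y)}.\label{eq:WF}
\end{align}
A block $T$ occurs in \eqref{eq:WF} if and only if $T^\perp\in\rho^{y_0}$. In
that case it occurs exactly once, with $y=\beta_T^{-1}(y_0)$. Since
$\rho^{y_0}$ is a tiling, exactly one of these blocks satisfies
$a\in\supp T^\perp$. By Lemma~\ref{lem:block}, the sum in \eqref{eq:WF} has
exactly one nonzero term, and this term has absolute value $q^d$. Hence
$|W_F(\theta,\chi)|=p^nq^d$, which is the square root of the order of the
domain.
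\end{proof}

\begin{remark}\label{rem:single}
If $p\nmid q$, then a single tiling is never self-dual. Otherwise
Lemma~\ref{lem:block} would show that its labels form a bent function
$V\rightarrow V_s$, and Lemma~\ref{lem:rds} would give $h\mid q^{2d}$. The
list used in Theorem~\ref{thm:bent} must have $p$-power length. This is why we
need the combination $\Omega$, whose coefficients add up to $h^2$. The
invariant list $\Theta$ alone has length divisible by $q$.
\end{remark}

Theorems~\ref{thm:tilings} and \ref{thm:bent} give our main result.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, $s\geq 1$ and $h=p^s$.

\emph{(i)} Let $q$ be a prime power. Suppose that either $q\equiv-1\pmod h$,
$q>h$ and $d=2$, or $q\equiv 1\pmod h$, $q>h^2$ and $d=h$. Then there is a
vectorial bent function
\[
\F_q^{2d}\times\Z_p^{2n}\rightarrow V_s
\]
whenever $p^n\geq q^{8d^2+3}$.

\emph{(ii)} For every positive integer $M$ prime to $p$, there are an integer
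$e\geq 1$ and an abelian group $P$ of order $M^e$ such that a vectorial bent
function
\[
P\times\Z_p^t\rightarrow V_s
\]
exists for all sufficiently large $t$.
\end{theorem}

\begin{proof}
(i) The pair $(q,d)$ is admissible by Lemma~\ref{lem:partition}. The hypothesis
on $n$ implies $n\geq s$. So Theorems~\ref{thm:tilings} and \ref{thm:bent}
apply.

(ii) Write $M=\prod_i r_i^{k_i}$ with distinct primes $r_i$. For each $i$,
choose $f_i$ such that $r_i^{f_i}\equiv 1\pmod h$ and $r_i^{f_i}>h^2$, and put
$e_i=2hf_i$. By (i), there is a bent function on
$\Z_{r_i}^{e_i}\times\Z_p^{t_i}$ for some $t_i$. Let $e$ be a positive common
multiple of the $e_i$. For each $i$, take $k_ie/e_i$ copies of this function,
and add them all as in Lemma~\ref{lem:sum}\,(i). We obtain a bent function on
$P\times\Z_p^{t_0}$ for some $t_0$, where $P=\prod_i\Z_{r_i}^{k_ie}$ has order
$M^e$. Adding a function from Lemma~\ref{lem:sum}\,(ii) gives a bent function
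on $P\times\Z_p^t$ for every $t\geq t_0+s$.
\end{proof}

By Lemma~\ref{lem:rds}, we obtain the answer to the problem in
Section~\ref{sec:1}.

\begin{corollary}\label{cor:rds}
Let $p$ be an odd prime, let $s\geq 1$, and let $M$ be a positive integer prime
to $p$. There is an $e\geq 1$ such that, for all sufficiently large $t$, there
is an abelian
\[
(p^tM^e,\ p^s,\ p^tM^e,\ p^{t-s}M^e)
\]
relative difference set with an elementary abelian forbidden subgroup. In
particular, for every odd prime power $p^s$, there are semi-regular relative
difference sets with a forbidden subgroup of order $p^s$ in abelian groups of
odd order with arbitrarily many prime divisors.
\end{corollary}

\begin{remark}\label{rem:compare}
The only odd order of a forbidden subgroup in
Proposition~\ref{prop:known}\,(i) is $3$, and the groups in
Proposition~\ref{prop:known}\,(ii) are non-abelian. Corollary~\ref{cor:rds}
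gives every odd prime power in the abelian case. It does not conflict with
Proposition~\ref{prop:known}\,(iii) and (iv), where $m/n$ is $4$ or a prime.
\end{remark}

We give three instances of Theorem~\ref{thm:main}\,(i), all with $d=2$. The
condition on $n$ is then $p^n\geq q^{35}$.

\begin{example}\label{ex:rds}
(i) Let $p=3$, $s=1$ and $q=5$. There is a bent function
$\Z_5^4\times\Z_3^{2n}\rightarrow\Z_3$ for all $n\geq 52$.

(ii) Let $p=5$, $s=1$ and $q=9$. There is a bent function
$\Z_3^8\times\Z_5^{2n}\rightarrow\Z_5$ for all $n\geq 48$. Its graph is an
abelian $(3^85^{2n},5,3^85^{2n},3^85^{2n-1})$ relative difference set.

(iii) Let $p=3$, $s=2$ and $q=17$. There is a vectorial bent function
$\Z_{17}^4\times\Z_3^{2n}\rightarrow\Z_3^2$ for all $n\geq 91$.
\end{example}

The exponent $e$ in Theorem~\ref{thm:main} grows with $s$. The next theorem
shows that in general it must do so, however large the $p$-part of the group
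may be.

\begin{theorem}\label{thm:necessary}
Let $r$ be a prime whose order modulo $p$ is even. Let $P$ be a nontrivial
abelian $r$-group and let $H$ be an abelian $p$-group. If there is a bent
function $F:P\times H\rightarrow V_s$, then $|P|$ is a square,
\[
|P|\equiv 1\pmod{p^s}\qquad\text{and}\qquad p^s\leq\sqrt{|P|}+1.
\]
\end{theorem}

\begin{proof}
Choose $k\geq 1$ with $p^kH=0$, and put $\mathcal O=\Z[\zeta_{p^k}]$. We have
$r^f\equiv-1\pmod p$ for some $f$, and hence
$r^{fp^{k-1}}\equiv-1\pmod{p^k}$. So complex conjugation fixes every prime
ideal of $\mathcal O$ above $r$. Moreover, $r$ is unramified in $\mathcal O$.

For $\theta\neq 1$ and $z\in H$, put
$S_\theta(z)=\sum_{v\in P}\theta(F(v,z))$. Let $\chi$ be a character of $H$,
regarded as a character of $P\times H$ that is trivial on $P$. Then
\[
W:=W_F(\theta,\chi)=\sum_{z\in H}S_\theta(z)\overline{\chi(z)}\in\mathcal O,
\qquad W\overline W=|P||H|.
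\]
At each prime ideal above $r$, the elements $W$ and $\overline W$ have the same
valuation. Hence $|P|=Q^2$ for a power $Q$ of $r$, and $W\in Q\mathcal O$. By
Fourier inversion on $H$, we have $|H|S_\theta(z)\in Q\mathcal O$. Since
$\gcd(|H|,Q)=1$, the number $Y_\theta(z)=S_\theta(z)/Q$ is an algebraic
integer, and it lies in $\Z[\zeta_p]$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{z\in H}|Y_\theta(z)|^2=|H|.
\end{equation}

We have $S_\theta(z)\equiv|P|\not\equiv 0\pmod{1-\zeta_p}$, so
$Y_\theta(z)\neq 0$. The Galois conjugates of $Y_\theta(z)$ are
$Y_{\theta^j}(z)$, $1\leq j\leq p-1$, and their product is a nonzero integer.
The inequality of arithmetic and geometric means gives
$\sum_{j=1}^{p-1}|Y_{\theta^j}(z)|^2\geq p-1$. Therefore
$\sum_{\theta\neq 1}|Y_\theta(z)|^2\geq h-1$ for every $z$. Comparing with
\eqref{eq:parseval}, we obtain
\begin{equation}\label{eq:tight}
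\sum_{\theta\neq 1}|Y_\theta(z)|^2=h-1\qquad\text{for every }z\in H.
\end{equation}

Fix $z$. For $c\in V_s$, let $n_c$ be the number of $v\in P$ with $F(v,z)=c$.
Then
\[
hn_c=Q^2+Q\sum_{\theta\neq 1}Y_\theta(z)\overline{\theta(c)}.
\]
Since $\gcd(h,Q)=1$, the number $m_c=n_c/Q$ is an integer. Clearly
$\sum_cm_c=Q$. By Parseval's identity on $V_s$ and \eqref{eq:tight},
\[
h\sum_{c\in V_s}m_c^2=Q^2+h-1.
\]
Thus $Q^2\equiv 1\pmod h$. Since $m_c^2\geq m_c$, we also have
$Q^2+h-1\geq hQ$, that is, $(Q-1)(Q+1-h)\geq 0$. As $Q>1$, this gives
$h\leq Q+1$.
\end{proof}

For the following groups, the necessary and the sufficient conditions agree.

\begin{corollary}\label{cor:exact}
Let $r$ be an odd prime whose order $o$ modulo $p$ is even, and let $e$ be a
positive multiple of $2o$. The following statements are equivalent.

\emph{(i)} $r^e\equiv 1\pmod{p^s}$.

\emph{(ii)} There is a bent function $\Z_r^e\times\Z_p^t\rightarrow V_s$ for
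all sufficiently large $t$.

\emph{(iii)} There is a bent function $\Z_r^e\times H\rightarrow V_s$ for some
abelian $p$-group $H$.
\end{corollary}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by
Theorem~\ref{thm:necessary}. Assume (i). The order of $r$ modulo $h$ is $op^j$
for some $j\geq 0$. Both $2$ and $p^j$ divide $e/o$, so $2op^j$ divides $e$.
Put $q=r^{op^j/2}$. The unit group modulo $h$ is cyclic and $q$ has order $2$
in it, so $q\equiv-1\pmod h$. Since $q$ and $h$ are odd, $q\geq 2h-1>h$. By
Theorem~\ref{thm:main}\,(i), there is a bent function on
$\F_q^4\times\Z_p^{2n}$ for some $n$. Now $\Z_r^e$ is a product of
$e/(2op^j)$ copies of $\F_q^4$, so (ii) follows from Lemma~\ref{lem:sum}.
\end{proof}

\begin{example}\label{ex:exact}
The primes $5$ and $17$ have order $2$ modulo $3$, and $3$ has order $4$ modulo
$5$. Moreover,
\[
9\nmid 5^4-1,\qquad 25\nmid 3^8-1,\qquad 27\nmid 17^4-1.
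\]
Hence the value of $s$ cannot be increased in any part of
Example~\ref{ex:rds}, even if $\Z_p^{2n}$ is replaced by an arbitrary abelian
$p$-group.
\end{example}

\section{Conclusion}
\label{sec:5}

We have studied vectorial $p$-ary bent functions on abelian groups that are not
$p$-groups, for every odd prime $p$.

(1) We constructed self-dual lists of tilings of $p$-power length
(Theorem~\ref{thm:tilings}), and we showed that such lists of length at least
$p^s$ give vectorial bent functions (Theorem~\ref{thm:bent}).

(2) We proved that every elementary abelian $p$-group is the forbidden subgroup
of a semi-regular relative difference set in an abelian group whose order has
any prescribed finite set of further prime divisors (Theorem~\ref{thm:main} and
Corollary~\ref{cor:rds}). This solves the problem stated in
Section~\ref{sec:1}.

(3) We proved a congruence and an upper bound for the size of the codomain
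(Theorem~\ref{thm:necessary}). For an infinite class of groups, they determine
the largest possible output dimension when the $p$-part is large
(Corollary~\ref{cor:exact}).

Three questions are not answered here. Our $p$-parts are very large, and we do
not know how small they can be. We do not know whether
Corollary~\ref{cor:exact} remains true, for large $e$, when $e$ is an odd
multiple of $o$. Finally, our method gives no abelian example whose forbidden
subgroup has an order that is not a prime power.

\begin{thebibliography}{99}

\bibitem{CD}
C. Carlet, C. Ding: Highly nonlinear mappings. J. Complexity \textbf{20},
205--244 (2004).

\bibitem{CMP}
A. \c{C}e\c{s}melio\u{g}lu, W. Meidl, A. Pott: Vectorial bent functions and
their duals. Linear Algebra Appl. \textbf{548}, 305--320 (2018).

\bibitem{Chen}
Y.\,Q. Chen: On the existence of abelian Hadamard difference sets and a new
family of difference sets. Finite Fields Appl. \textbf{3}, 234--256 (1997).

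\bibitem{DJ}
J.\,A. Davis, J. Jedwab: A unifying construction for difference sets.
J. Combin. Theory Ser. A \textbf{80}, 13--78 (1997).

\bibitem{DJM}
J.\,A. Davis, J. Jedwab, M. Mowbray: New families of semi-regular relative
difference sets. Des. Codes Cryptogr. \textbf{13}, 131--146 (1998).

\bibitem{Dillon}
J.\,F. Dillon: Elementary Hadamard difference sets. Ph.D. thesis, University of
Maryland (1974).

\bibitem{FX}
T. Feng, Q. Xiang: Semi-regular relative difference sets with large forbidden
subgroups. J. Combin. Theory Ser. A \textbf{115}, 1456--1473 (2008).
arXiv:0801.3394.

\bibitem{GJ}
J.\,E. Graver, W.\,B. Jurkat: The module structure of integral designs.
J. Combin. Theory Ser. A \textbf{15}, 75--90 (1973).

\bibitem{LLM}
K.\,H. Leung, S. Ling, S.\,L. Ma: Constructions of semi-regular relative
difference sets. Finite Fields Appl. \textbf{7}, 397--414 (2001).

\bibitem{LSZ}
K.\,H. Leung, B. Schmidt, T. Zhang: On the nonexistence of semi-regular
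relative difference sets. J. Combin. Theory Ser. A \textbf{193}, 105674 (2023).

\bibitem{Nyberg}
K. Nyberg: Perfect nonlinear S-boxes. In: Advances in Cryptology, EUROCRYPT
'91, Lecture Notes in Comput. Sci. 547, pp. 378--386. Springer (1991).

\bibitem{Pott}
A. Pott: Nonlinear functions in abelian groups and relative difference sets.
Discrete Appl. Math. \textbf{138}, 177--193 (2004).

\bibitem{Turyn}
R.\,J. Turyn: Character sums and difference sets. Pacific J. Math.
\textbf{15}, 319--346 (1965).

\bibitem{WF}
J. Wang, F.-W. Fu: New results on vectorial dual-bent functions and partial
difference sets. Des. Codes Cryptogr. \textbf{91}, 127--149 (2023).

\bibitem{Wilson}
R.\,M. Wilson: The necessary conditions for $t$-designs are sufficient for
something. Utilitas Math. \textbf{4}, 207--215 (1973).

\bibitem{Xia}
M.\,Y. Xia: Some infinite classes of special Williamson matrices and difference
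sets. J. Combin. Theory Ser. A \textbf{61}, 230--242 (1992).

\end{thebibliography}

\end{document}
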